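# VARIETIES OF DECOMPOSITIONS OF A GENERAL TENSOR

Claude

*Autonomous unpublished manuscript*

Let $T$ be a general tensor in $V=(\mathbf C^n)^{\otimes d}$, with $n\ge2$ and $d\ge3$, and let $D_h(T)$ be the variety of unordered decompositions of $T$ into $h$ tensors of rank one. It is the analogue for tensors of a variety of sums of powers ([RS], [MM]). Massarenti [M] studied the birational geometry of such varieties and gave criteria for rational connectedness, but the Kodaira dimension of $D_h(T)$ for small $h$ has remained open. We determine asymptotically where its birational type changes: $D_h(T)$ is unirational if $h>n^{d-1}-n$, and is of general type if $h\le(1-\delta)n^{d-1}$ and $n\ge n(\delta)$. We also show that the variety of minimal decompositions is finite or of general type for all but at most six pairs $(n,d)$. These results contradict one of the criteria stated in [M]; an independent counterexample to that criterion is given at the end.

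## 1. Methods

Put $M=n^{d-1}$, let $\Sigma=(\mathbf P^{n-1})^{d-1}\subset\mathbf P^{M-1}$ be the Segre variety, and set
$$y=\dim\Sigma-n=(d-2)(n-1)-1 .$$
We take $h$ to be at least the rank of $T$, and we call $D_h(T)$ of general type if each of its components is.

The variety $X$ of tensors of rank one carries a volume form, which induces a bicanonical form $\Omega$ on $D_h(T)$. We show that $\Omega$ is regular on a smooth compactification and vanishes wherever a summand goes to infinity. Then $g\Omega^k$ is regular for any given polynomial $g$ and large $k$, which gives general type. Removing all obstructions with a power of one form that vanishes on the boundary is the device used for modular varieties in [GS].

To find the order of $\Omega$ along a divisor we count jets, as in [Mu] and [ELM], using fractional powers of the parameter as in [DL] when the summands are permuted. A summand can go to infinity only if the corresponding $h$ points of $\Sigma$ become linearly dependent. By duality, this leads to the problem of bounding the number of multilinear forms over $\mathbf C[t]/t^m$ that have too many zeros. For $m=1$ these are the tensors of less than maximal geometric rank in the sense of [KMZ].

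That bound is the main step. Section 2 reduces it to $d=3$. In Section 3 we write down the Taylor coefficients of the condition that a family of matrices has constant elementary divisors, and degenerate them to coprime monomials. Jet equations of sum maps are degenerated by weights in a similar way in [GH].

## 2. Multilinear forms with too many zeros

Write $O=\mathbf C[[t]]$, $R=O/t^m$ and $a_+=\max(a,0)$. All dimensions are over $\mathbf C$. We regard $F\in V(R)$ as a $d$-linear form on $R^n$, and write $F(x)$ for the form obtained by fixing the first argument. Put
$$Z(F)=\{(x_1,\dots,x_{d-1})\mid F(x_1,\dots,x_{d-1},\cdot)=0\},\qquad e(F)=\dim Z(F)-(d-2)nm .$$
The *excess* $e(F)$ is non-negative, and it is upper semicontinuous because $Z(F)$ is a cone. For $d=2$ it is the length of the kernel of a matrix. From the definition,
$$e(t^jF)=nj+e(F\bmod t^{m-j}).\tag{1}$$

We call $r$ *admissible* for $(n,d)$ if, for all $m$ and $e$, the forms of excess at least $e$ have codimension at least $re$ in $V(R)$. The forms over $\mathbf C$ with $F(\cdot,\dots,\cdot,x)=0$ for some $x\ne0$ show that an admissible $r$ is at most $M-n+1$.

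**Lemma 2.1.** *Let $P_1,\dots,P_N$ be polynomials over $\mathbf C((t))$ in variables $u$ with integer weights. Suppose that among the terms of highest degree in $P_i$ there is only one of highest weight, $c_im_i$, and that the monomials $m_i$ are squarefree and pairwise coprime. Then the conditions $P_i(u)\in O$ on $O$-valued points $u$ have codimension at least $\sum(-\operatorname{ord}c_i)_+$.*

*Proof:* After adding a large constant to the weights, they are positive and $c_im_i$ is the heaviest term of $P_i$. Give each coefficient of a power series $u$ the weight of $u$. For $\operatorname{ord}c_i\le j<0$, the coefficient of $t^j$ in $P_i(u)$ has as initial form the coefficient of $t^j$ in $c_im_i(u)$. Passing to initial forms cannot lower the dimension of a zero set. The new conditions are $\operatorname{ord}m_i(u)\ge-\operatorname{ord}c_i$, and they have the stated codimension. ∎

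**Lemma 2.2.** *Let $r$ be admissible and put $R'=\mathbf C[t^{1/l}]/t^m$. If every form in an irreducible variety $G\subset V(R)$ has excess at least $e$ over $R'$, then $re\le l\operatorname{codim}G$.*

*Proof:* Choose an irreducible variety of pairs $(F,x)$, with $x$ a zero of $F$ over $R'$, that dominates $G$ with fibres of the largest dimension. At a general point it has a formal parametrisation $(F(\sigma),x(\sigma,\tau))$, where $\sigma$ are coordinates on $G$ and $\tau$ are coordinates on the fibres.

The identity $F(\sigma)(x(\sigma,\tau),\cdot)=0$ survives the substitution $\sigma=\sum_{k<l}t^{k/l}\sigma_k$. After it, the differential of $F$ at the origin has rank $l\dim G$, and $\partial x/\partial\tau$ is still injective. The Zariski closure of the new family of forms therefore has excess at least $e$, and its codimension in $V(R')$ is at most $l\operatorname{codim}G$. ∎

We prove admissibility by induction on $m$, with the following notation. Let $G\subset V(R)$ be irreducible, with general excess $e>0$. For general $F\in G$, choose a component of $Z(F)$ of maximal dimension. Among these, choose one for which the closure $S\subset R^n$ of its first projection has the largest dimension. Put $\kappa=\operatorname{codim}S$, and $\varepsilon=e(F(x))$ for general $x\in S$. Then
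$$e=\varepsilon-\kappa .$$
If $S\subset tR^n$, then $F\bmod t^{m-1}$ has excess at least $e$ by (1), and the induction hypothesis applies. So we assume that $x$ is not divisible by $t$.

The pairs $(F,x)$ sweep out an irreducible variety $\Gamma$ of dimension $\dim G+nm-\kappa$. We work at a general point of $\Gamma$.

**Lemma 2.3.** *The tangent space $L=T_xS$ is an $R$-module. After permuting coordinates, it is generated by vectors $t^{\kappa_p}f_p$ with $m\ge\kappa_1\ge\dots\ge\kappa_n=0$ and $\sum\kappa_p=\kappa$, where $f_n=x$ and*
$$f_p=\mathbf e_p+\sum_{b<p}c_{bp}(t)\mathbf e_b,\qquad\deg c_{bp}<\kappa_b-\kappa_p\qquad(p<n).$$

*Proof:* A tangent vector at a general point of our component of $Z(F)$ is the velocity of a formal curve in it. For $u\in R$, the substitution $\tau\mapsto u\tau$ gives another curve in $Z(F)$ through that point, and hence in the same component. So the tangent space is an $R$-module. By generic smoothness so is its projection $L$. Since $S$ is a cone, $x\in L$. The generators are found by Gaussian elimination with pivots of least order. ∎

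Put $C_p=\sum_{b<p}(\kappa_b-\kappa_p)$. Then $f_p$ depends on $C_p$ parameters for $p<n$, and $C_n=\kappa$. Let $I$ be a set of indices containing $n$. Suppose that fixing the $f_p$ for $p\in I$, together with $N$ further parameters, confines $F$ to a set of codimension at least $B$. Computing $\dim\Gamma$ gives
$$\operatorname{codim}G\ge B-N-\sum_{p\in I}C_p.\tag{2}$$

**Proposition 2.4.** *If $r\ge2$ is admissible for $(n,d-1)$, then $n(r-1)+1$ is admissible for $(n,d)$.*

*Proof:* Let $V'$ be the space of $(d-1)$-linear forms over $R$, and let $A\subset V'$ be the closure of the image of $\Gamma$ under $(F,x)\mapsto F(x)$. It lies in the closed cone of forms of excess at least $\varepsilon$. Among the fibres of reduction modulo $t^j$ on this cone, the fibre over $0$ has the largest dimension. By (1), its codimension in $t^jV'$ is at least $r(\varepsilon-nj)$. By generic smoothness the same bound holds for $T_{F(x)}A\cap t^jV'$.

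Put $w_p=\varepsilon-n\kappa_p$, so that $w_1\le\dots\le w_n$ and $\sum w_p=ne$. Let $I=\{p\mid w_p>0\}$, $u=|I|$ and $W=\sum_Iw_p\ge ne$. We have $F(x)\in A$ and $t^{\kappa_p}F(f_p)\in T_{F(x)}A$, so we may take $B=rW$ and $N=0$ in (2). Also
$$nC_p=nw_p-ne+\sum_{b>p}(w_b-w_p),$$
whence $\sum_IC_p\le W-ue+(u-1)W/n$. Therefore
$$\operatorname{codim}G\ge\Big(r-1-\frac{u-1}n\Big)W+ue\ge\big(n(r-1)+1\big)e .\qquad∎$$

## 3. Trilinear forms

Now let $d=3$, and keep the notation above. The matrix $F(x)$ has elementary divisors $t^{\lambda_i}$, with $m\ge\lambda_1\ge\dots\ge\lambda_n$ and $\sum\lambda_i=\varepsilon$. For $0\le\ell<m$ put
$$\rho_\ell=\#\{p\mid\kappa_p>\ell\}\le n-1,\qquad s_\ell=\#\{i\mid\lambda_i>\ell\}\le n .$$
Thus $e=\sum_\ell(s_\ell-\rho_\ell)$.

Near $x$, the variety $S$ is a graph $x+v+\varphi(v)$, where $v\in L$ and $\varphi(v)$ lies in the $\mathbf C$-span of the $t^jf_b$ with $j<\kappa_b$. Reduction modulo $t^j$ has constant rank on $S$ near $x$, equal to the rank of $v\mapsto v\bmod t^j$. Hence $\varphi(v)\bmod t^j$ depends only on $v\bmod t^j$. We obtain a formal family in $S$,
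$$x(\tau)=x+\sum_{p<n}\tau_pt^{\kappa_p}f_p+\sum_{|\alpha|\ge2}x_\alpha\tau^\alpha ,$$
where $\alpha$ runs over multisets of indices, and $t^{\kappa_p}$ divides $x_\alpha$ for each $p\in\alpha$. So $x_\alpha$ depends on at most $C_{\min\alpha}$ parameters.

Choose bases in which $F(x)=D=\operatorname{diag}(t^{\lambda_i})$. Lift the vectors to $O$, and lift $F$ in any way that keeps $F(x)=D$. Put $A(\tau)=F(x(\tau))$. The elementary divisors are constant on $S$ near $x$ and orbit maps are smooth, so $A\equiv gDg'\bmod t^m$, where $g,g'$ are matrices over $O[[\tau]]$ equal to $1$ at $\tau=0$. Since $t^mD^{-1}$ is integral, we can alter $g'$ to make $A=gDg'$. This has two consequences.

First, differentiating at $\tau=0$ gives
$$t^{\kappa_p}F(f_p)_{ik}=t^{\max(\kappa_p,\min(\lambda_i,\lambda_k))}u^p_{ik},\qquad u^p_{ik}\in O.\tag{3}$$
Write $G^p_{ik}$ for either side.

Second, let $j=\max(i,i')$ and $K=\{j+1,\dots,n\}$. The Schur complement $A_{ii'}-A_{iK}A_{KK}^{-1}A_{Ki'}$ is a minor of size $n-j+1$ divided by $\det A_{KK}$, and $\det A_{KK}$ is $\prod_{k>j}t^{\lambda_k}$ times a unit. So the Schur complement is divisible by $t^{\lambda_j}$.

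We call the divisibility of its coefficient of $\tau^\alpha$ *the equation* $(i,i',\alpha)$, and we use only $|\alpha|=2,3$. When the $x_\beta$ with $\beta\subseteq\alpha$ are fixed, this coefficient is a polynomial of degree at most $|\alpha|$ in the $u^p_{ik}$. Up to sign, its part of degree $|\alpha|$ is
$$\sum G^p_{ik}\,t^{-\lambda_k}G^q_{ki'}\qquad\text{or}\qquad\sum G^p_{ik}\,t^{-\lambda_k}G^a_{kk'}\,t^{-\lambda_{k'}}G^q_{k'i'},\tag{4}$$
summed over $k,k'>j$ and over the orderings of $\alpha$.

A *system* is a set $\mathcal E$ of equations, with weights on the variables, for which the sums (4) satisfy the hypothesis of Lemma 2.1. For $E=(i,i',\alpha)\in\mathcal E$, put $j(E)=\max(i,i')$, and let $k(E)$ be the larger of the indices $k,k'$ in its heaviest term (just $k$ if $|\alpha|=2$). Let $\mathcal J$ be a set of multisets that includes every $\beta\subseteq\alpha$ with $|\beta|\ge2$, for every $\alpha$ used in $\mathcal E$. Write $\alpha(\rho)$ for the number of elements of $\alpha$ that are at most $\rho$, counted with multiplicity.

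**Proposition 3.1.** *For any system, $\operatorname{codim}G\ge\sum_\ell\Phi(\rho_\ell,s_\ell)$, where*
$$\Phi(\rho,s)=(n-\rho)(s^2-\rho)+\sum_{j(E)\le s<k(E)}\big(1-\alpha(\rho)\big)-\rho\,\#\{\alpha\in\mathcal J\mid\alpha(\rho)=0\}.$$

*Proof:* In (2) we fix all the $f_p$, and the $x_\alpha$ for $\alpha\in\mathcal J$. We have $\sum C_p=\sum_\ell\rho_\ell(n-\rho_\ell)$, and the $x_\alpha$ account for the last term of $\Phi$.

The orbit of $D$ has codimension $\sum_{i,k}\min(\lambda_i,\lambda_k)$. Together with (3) this contributes to $B$ the amount
$$\sum_{p\le n}\sum_{i,k}\big(\min(\lambda_i,\lambda_k)-\kappa_p\big)_+=\sum_\ell(n-\rho_\ell)s_\ell^2 .$$

Finally apply Lemma 2.1 to the equations, each divided by its $t^{\lambda_j}$. By (3) and (4), an equation with $j=j(E)$ and $k=k(E)$ contributes at least
$$\Big(\lambda_j-\lambda_k-\sum_{p\in\alpha}(\kappa_p-\lambda_k)_+\Big)_+\ \ge\sum_{\lambda_k\le\ell<\lambda_j}\big(1-\alpha(\rho_\ell)\big).$$
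Here the sum on the right equals the expression in brackets unless some $\kappa_p>\lambda_j$, and in that case it is at most $0$. The range of $\ell$ is the one in which $j\le s_\ell<k$. ∎

**Proposition 3.2.** *The number $r=\binom{n+1}2-1$ is admissible for $(n,3)$.*

*Proof:* Take the equations $(i,i,\{p,q\})$ with $p\le q<n$, $i<q$ and $i<n-q+p$. Let $\mathcal J$ consist of all pairs $p\le q<n$. For $k>i$, give $u^p_{ik}$ the weight $-(k-n)^2+2p(k-n)$ and $u^q_{ki}$ the weight $-2q(k-n)$. The heaviest term is then $u^p_{ik}u^q_{ki}$ with $k=n-q+p$. Either factor determines the equation, so this is a system.

It suffices to show that $\Phi(\rho,s)\ge r(s-\rho)$. Put $u=n-\rho$, $g=n-s$ and $U=\binom{u+1}2$. Then $r=U+u\rho+\binom{\rho+1}2-1$ and
$$\Phi=us^2-\rho U+\sum_{j=1}^{u-1}\min(s,\rho+j-1)\min(j,g)-\sum_{q=1}^{\rho}\min(s,q-1)\min(q,g).$$

Suppose first that $f=\rho-s\ge0$. The first sum is $s(U-u)$. The second is at most $(u+f)Q$, where $Q=\binom s2+sf\le\binom\rho2$. Hence
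$$\Phi\ge-f\Big(U+u\rho+\binom\rho2\Big)=-f(r+1-\rho)\ge-fr .$$

Now suppose that $a=s-\rho\ge1$, so that $g=u-a\ge0$. The second sum is at most $g\binom\rho2$. In the first sum we use
$$\min(s,\rho+j-1)=\rho+\min(a,j-1),\qquad\sum_j\min(j,g)=U-u-\binom a2,$$
$$\min(a,j-1)\min(j,g)\ge aj-j(a+1-j)_+-a(j-g)_+ .$$
So the first sum is at least $s\big(U-u-\binom a2\big)-\binom{a+2}3$. Collecting terms,
$$\Phi-ra\ge u\binom\rho2+\rho a\Big(u-\frac{a+1}2\Big)+a(a-1)\Big(u-\frac{2a+2}3\Big),$$
and each term is non-negative since $u\ge a$. ∎

To approach the upper bound $n^2-n+1$ we need cubic equations. We also need the maximality of $\dim S$, which has not been used so far.

**Lemma 3.3.** *We have $\sum_{\rho_\ell\le1}(s_\ell-2\rho_\ell)\ge0$.*

*Proof:* We may assume $\kappa_1>\kappa_2$. Let $\psi(j)$ be the general value of $e(F(x'))$ for $x'\in x+t^jR^n$. It is the least order of a maximal minor of $(F(x+t^j\xi)\mid t^m\cdot1)$, as a polynomial in $\xi$. So $\psi$ is a minimum of affine functions of $j$, and is concave.

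Since $t^{\kappa_1}R^n$ is tangent to $S$ at every general point, $S$ is invariant under it, and $\psi(\kappa_1)=\varepsilon$. The set $S+t^{\kappa_1-1}R^n$ has codimension at most $\kappa-1$. The choice of $S$ therefore gives $\psi(\kappa_1-1)-(\kappa-1)<e$, that is, $\psi(\kappa_1-1)\le\varepsilon-2$. By concavity,
$$2(\kappa_1-\kappa_2)\le\varepsilon-\psi(\kappa_2)\le\varepsilon-\sum_i\min(\lambda_i,\kappa_2)=\sum_{\ell\ge\kappa_2}s_\ell .$$
This is the assertion. ∎

**Proposition 3.4.** *For every $\delta>0$ and all large $n$, the number $(1-\delta)n^2$ is admissible for $(n,3)$.*

*Proof:* Fix an integer $c\ge1000$, put $\eta=1/c$, and let $n$ be large. Implied constants may depend on $c$. Put
$$\nu=\lfloor n/c^6\rfloor,\quad\Lambda=c\nu,\quad J=c^4\nu,\quad\theta=c^5\nu,\quad i_0=c^4,\quad P=(\theta,(c-1)\theta].$$
All intervals are intervals of integers. We construct a system in two steps, and then estimate $\Phi$ in three ranges.

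*1. The equations.*

Divide the positive integers into consecutive blocks $(o,o+\beta]$, of length $\beta=c$ up to $i_0$ and of length $\beta=c^2$ afterwards. The quadratic equations are $(i,i',\{p,q\})$, with $i,i'$ in one block, $p\in P$ and $1\le q-p\le J$, for which
$$k_*=n-\theta-(i-o)-(i'-o)-\beta(q-p)$$
exceeds $\max(i,i')$. The intended heaviest term is $u^p_{ik_*}u^q_{k_*i'}$. Note that $k_*>n-3\theta$ if $i\le i_0$.

Divide $P$ into intervals $(p_0,p_0+\Lambda]$, and divide $(\theta,(c-5)\theta]$ into intervals $(k_0,k_0+\nu]$. Number the pairs $(p_0,k_0)$ by $a=1,\dots,a_0$, where $a_0=(c-2)(c-6)c^9\ge c^{10}$. The cubic equations are $(i,i,\{p,a,q\})$, with $i\le i_0$, $p,q\in(p_0,p_0+\Lambda]$ and $1\le q-p\le\nu$. The intended heaviest term is $u^p_{ik_1}u^a_{k_1k_2}u^q_{k_2i}$, where
$$k_1=k_0+q-p,\qquad k_2=k_1+q-p_0+\Lambda(i-1).$$
Both indices lie in $(\theta,n-3\theta]$.

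In every intended term, each variable determines the equation. So these terms are squarefree and pairwise coprime.

For $\mathcal J$ we take the $N_2=|P|J$ pairs $\{p,q\}$, the $N_3$ triples, and at most $a_0n$ pairs $\{a,p\}$. Each $a$ occurs in equally many triples, and
$$N_2=(1-2\eta)\eta^2n^2+O(n),\qquad N_3=(1-2\eta)(1-6\eta)(1-\eta/2)n^2+O(n).$$
Thus $r_0=N_2+N_3$ lies between $(1-9\eta)n^2$ and $(1-8\eta)n^2$.

*2. The weights.*

The weights are a sum of three parts, each much larger than the next.

The first part is a bonus for $u^a_{kk'}$ with $a\le a_0$ and $k,k'\in(\theta,n-3\theta]$. It forces the heaviest cubic term to have such a variable in the middle.

The second part is a multiple of $-p$ on $u^p_{ik}$ and of $p$ on $u^p_{ki}$, for $i<k$ and $p>a_0$, together with a bonus for these variables when $i\le i_0$ and $k>n-3\theta$. It forces $p$ to come first and $q$ last. It also forces $k>n-3\theta$ in the quadratic equations with $i\le i_0$.

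The third part gives the remaining terms the weights
$$-(k-k_*)^2\qquad\text{and}\qquad-(k-k_1)^2-\big(k'-k-(k_2-k_1)\big)^2,$$
up to summands independent of $k$ and $k'$. This is possible for the following reasons. The first expression is a function of $(i,p,k)$ plus a function of $(i',q,k)$. In the second the terms in $kq$ cancel, leaving a sum of functions of $(i,p,k)$, $(a,k,k')$ and $(i,q,k')$. The two prescriptions concern disjoint sets of variables.

So we have a system. With $C=a_0+1$, we claim that
$$\Phi\ge r_0(s-\rho)-Cn\rho\quad(\rho\le1),\qquad\Phi\ge(r_0-Cn)(s-\rho)\quad(\rho\ge2).\tag{5}$$
Given this, Proposition 3.1 and Lemma 3.3 yield $\operatorname{codim}G\ge(r_0-Cn)e$. As $c$ is arbitrary, that proves the proposition.

Let $E(s)$ be the number of triples $(i,i',q-p)$ with $\max(i,i')\le s<k_*$. For fixed $i$ in a block of length $c^2$, the values of $k_*$ are consecutive integers, running from $n-\theta-O(1)$ down to below $0$. So if that block lies in $[1,s]$ and $s\le n-\theta$, the index $i$ contributes $n-\theta-s+O(1)$ to $E(s)$.

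*3. The range $s,\rho\le\theta$.*

Put $s'=\min(s,i_0)$, $\mu=\min(1,\rho/a_0)$ and $H(s)=N_3s'+|P|E(s)-r_0s$. The definition of $\Phi$ gives
$$\Phi-r_0(s-\rho)+Cn\rho\ge H(s)+N_3\mu(\rho-s').\tag{6}$$

We have $H(0)=H(1)=0$, and $H(s)\ge\eta^2n^2s/4$ for $s\ge2$. For $s\le i_0$ this follows from $E(s)\ge3sJ/2$. For $s>i_0$, the first $i_0$ indices contribute $(c-1)i_0N_2\ge c^3n^2/2$ to $H$. Each index in a later complete block contributes at least $(1-2\eta)^2n^2-r_0-O(n)\ge\eta n^2$, and an incomplete block costs at most $c^2n^2$.

The last term of (6) is negative only if $1\le\rho<s'$, and then it is at least $-\eta^6n^2s$. If $\rho\ge2s$ it is at least $N_3\rho/(2a_0)$. So the right side of (6) is non-negative, and for $\rho\ge2$ it is at least a positive constant times $\rho n^2$. This gives (5).

*4. The range $s\ge n-\theta$.*

No equation contributes. At most $(n-\rho)J$ pairs $\{p,q\}$ have $p>\rho$, and the other members of $\mathcal J$ count only when $\rho<a_0$. Hence
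$$\Phi\ge(n-\rho)\,n^2\big((1-\eta)^2-\eta^2-o(1)\big)\ge(n-\rho)r_0,$$
which gives (5).

*5. The range $s<n-\theta$, $\max(s,\rho)>\theta$.*

Put $\sigma=s/n$, $\varrho=\rho/n$ and $\hat r=r_0/n^2$. We have $E(s)=s(n-\theta-s)+O(n)$. For each triple counted by $E(s)$, the sum of $1-\alpha(\rho)$ over $p\in P$ is at least $|P|-2(\rho-\theta)_+$. Everything that involves an index $a$ contributes $O(n^2)$. Therefore $\Phi-r_0(s-\rho)\ge\Delta n^3-O(n^2)$, where
$$\Delta=(1-\varrho)\sigma^2+\sigma(1-\eta-\sigma)\big(1-2\max(\varrho,\eta)\big)-\varrho\eta^2-\hat r(\sigma-\varrho).$$
It is enough to bound $\Delta$ below by a positive constant when $\max(\sigma,\varrho)\ge\eta$.

If $\varrho\le\eta\le\sigma$, then $\Delta\ge5\eta\sigma-\eta^3$. If $\varrho\ge\eta$, then
$$\Delta=(1-\hat r)(\sigma-\varrho)+\varrho(1-\sigma)^2-\eta\sigma(1-2\varrho)-\varrho\eta^2,$$
and there are three cases.

- If $\sigma\le7/8$, then $\Delta\ge\varrho(1/64-10\eta)$.
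- If $\sigma>7/8$ and $\varrho\le3/4$, then $\sigma(1-2\varrho)\le\sigma-\varrho$, so $\Delta\ge7\eta/8-\eta^2$.
- If $\sigma>7/8$ and $\varrho>3/4$, the first two terms sum to at least $-27\eta^2$, so $\Delta\ge7\eta/16-28\eta^2$.

All these bounds are positive, and (5) follows. ∎

## 4. The volume form at infinity

Write a point of $X$ as $w\otimes z$, where $z\in\mathbf C^n$ and $w=x_1\otimes\dots\otimes x_{d-1}$ has one coordinate of each $x_i$ equal to $1$. Let $\xi$ be the other coordinates of the $x_i$; they form a chart of $\Sigma$. Up to sign, the volume form $d\xi\wedge dz$ does not depend on the chart. Let $\omega$ be the product form on $X^h$. Then $\Omega=\omega^{\otimes2}$ is invariant under the symmetric group $S_h$.

Choose a smooth variety $\mathcal D$, projective over $V$, that is birational over $V$ to $X^h/S_h$ with its sum map. Its general fibre is a smooth projective model of $D_h(T)$. Let $g_1,\dots,g_N$ generate the $S_h$-invariant polynomials on $V^h$.

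For $F\in V(R)$, let $Y_F\subset\Sigma_R$ be the scheme defined by $F(w,\cdot)=0$. Removing the scalings of the $x_i$ from $Z(F)$ gives
$$\dim Y_F(R)\le my+e(F).\tag{7}$$

**Lemma 4.1.** *Let $y\ge3$, $h\le M-n-1$ and $m\ge2$. If $F\bmod t$ lies outside a certain closed subset of $V$ of codimension at least $2$, then the $h$-tuples in $Y_F(R)$ that are linearly dependent modulo $t$ form a set of dimension at most $mhy-2$.*

*Proof:* Let $Y$ be the reduction of $Y_F$ modulo $t$. It fails to be smooth of dimension $y$ at $w$ exactly when the hyperplane $F\bmod t$ is tangent to the Segre variety of $\mathbf P(V)$ at some point $w\otimes z$. Outside codimension $2$, a hyperplane is tangent at no more than one point, and has non-degenerate Hessian there [GKZ, Chapter 1]. So we may assume that $Y$ is a complete intersection that is smooth or has a single node. It is then irreducible, and the Koszul complex shows that it spans a $\mathbf P^{M-n-1}$.

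The dependent tuples have codimension at least $2$ in $Y^h$. Indeed, the span of $w_1,\dots,w_{j-1}$ never contains $Y$ for $j\le h$. If these points are general, they lie in a general linear section of codimension $2$, because such a section is irreducible and spans its linear space.

The points of $Y_F(R)$ over a smooth point of $Y$ form a set of dimension $(m-1)y$. At the node, the Morse lemma gives a local equation $u_1u_2+u_3^2+\dots+u_{y+1}^2=c$ with $c\in R$. Putting $u=tu'$ and applying Lemma 2.1, we find that the points over the node have dimension at most
$$(m-1)(y+1)-(m-2)\le my-2 .$$
The assertion follows. ∎

**Proposition 4.2.** *Let $r$ be admissible for $(n,d)$, and suppose that $y\ge3$ and $h\le r-2$. Then $\Omega$ is regular on $\mathcal D$, and it vanishes along every prime divisor on which some $g_i$ has a pole.*

*Proof:* Let $E$ be a prime divisor. Take coordinates $t',\tau_2,\tau_3,\dots$ at a general point of $E$, with $E=\{t'=0\}$, and substitute $t'=t(1+\tau_1)$. As a form in the $d\tau_i$, the form $\Omega$ then has order $2+\operatorname{ord}_E\Omega$ in $t$.

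The monodromy around $E$ permutes the summands in cycles, of lengths $l_c$ say. Put $b=\frac12\sum(l_c-1)$. Each cycle is the set of conjugates of one summand $w_c\otimes z_c$, a Laurent series in $t^{1/l_c}$. Since $\Sigma$ is projective, $w_c$ is regular in a suitable chart. So we can write
$$w_c=\sum_{k<l_c}t^{k/l_c}w_{ck},\qquad\xi_c=\sum_{k<l_c}t^{k/l_c}\xi_{ck},\qquad z_{ck}=\operatorname{Tr}(t^{k/l_c}z_c),$$
where $w_{ck}$ and $\xi_{ck}$ have entries in $\mathbf C[[t,\tau]]$. The sum $T=\sum w_{ck}\otimes z_{ck}$ also has entries in $\mathbf C[[t,\tau]]$.

Let $\iota$ be the least order in $t$ of a maximal minor of the $M\times h$ matrix $(w_{ck})$, attained by a minor $\Delta$. Let $a$ be the least order of a maximal minor of the Jacobian $(\partial\xi_{ck}/\partial\tau)$.

Passing to the coordinates $\xi_{ck},z_{ck}$ multiplies $\omega$ by a constant times $t^{b\dim\Sigma-bn}=t^{yb}$. Next replace the $z_{ck}$ by the $nh$ entries $T'$ of $T$ that belong to the rows of $\Delta$. This gives
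$$\omega=\text{const}\cdot t^{yb}\Delta^{-n}\bigwedge d\xi_{ck}\wedge dT' ,\tag{8}$$
and therefore
$$1+\tfrac12\operatorname{ord}_E\Omega\ge yb+a-n\iota.\tag{9}$$

To estimate $a-n\iota$, take $m\ge\max(\iota,2)$ and put $R_c=\mathbf C[t^{1/l_c}]/t^m$. Substitute $\tau=\sum_{j<m}\tau^{(j)}t^j$, and reduce the $w_c$ modulo $t^m$. At the point with $\tau^{(0)}$ generic and the other $\tau^{(j)}$ zero, the differential of this formal family is the Jacobian modulo $t^m$. So the Zariski closure $W\subset\prod\Sigma(R_c)$ of the family is irreducible of dimension at least $mh\dim\Sigma-a$.

On $W$ all maximal minors of $(w_{ck})$ are divisible by $t^\iota$. Hence at each point of $W$, the forms $F\in V(R)$ with $F(w_{ck},\cdot)=0$ for all $c,k$ make up a vector space of dimension at least $n(m(M-h)+\iota)$. Over an open part of $W$ we obtain an irreducible variety $\mathcal U$ of pairs $(F,w)$, with $w_c\in Y_F(R_c)$ and
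$$\dim\mathcal U\ge m(n^d+hy)-(a-n\iota).\tag{10}$$

Let $\gamma$ be the codimension of the image of $\mathcal U$ in $V(R)$, and let $e_c$ be the excess over $R_c$ of a general form in that image. By (7) applied over $R_c$, (10) and Lemma 2.2,
$$a-n\iota\ge\gamma-\sum e_c\ge\gamma(1-h/r)\ge0.\tag{11}$$

If $b>0$, then $yb\ge3/2$, and (9) and (11) give $\operatorname{ord}_E\Omega>0$.

If $b=0$ and $\iota>0$, we claim that $a-n\iota\ge2$, which again gives $\operatorname{ord}_E\Omega>0$. All the $e_c$ now have the same value $e$.

- If $e\ge1$, then $\gamma-he\ge(r-h)e\ge2$.
- If $e=0$ and $\gamma\ge2$, the claim follows from the first inequality of (11).
- If $\gamma\le1$, Lemma 4.1 applies to a general $F$ in the image, since $h\le r-2\le M-n-1$. The $w_c$ are dependent modulo $t$, so $\dim\mathcal U\le m(n^d+hy)-2$, and the claim follows from (10).

Finally, if $b=\iota=0$, the summands are single-valued and regular at a general point of $E$. So are the $g_i$, and so is $\omega$, by (8) read in the original coordinates. ∎

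## 5. The birational type

For large $h$ we fibre $D_h(T)$ by linear sections. This is the method of the first rational connectedness criterion in [M], applied to $\Sigma$ rather than to the Segre variety of $\mathbf P(V)$.

**Proposition 5.1.** *If $h>n^{d-1}-n$, then $D_h(T)$ is irreducible and unirational.*

*Proof:* If $h\ge M$, the $w_j$ can be chosen freely and the $z_j$ found by solving linear equations. Otherwise put $k=M-h<n$, and regard $T$ as $n$ vectors in $\mathbf C^M$.

Choose $k$ independent linear forms $F_a$ vanishing on these vectors. For each $j$, choose $w_j'\in(\mathbf P^{n-1})^{d-2}$ such that the $F_a$ are independent on $w_j'\otimes\mathbf C^n$, and then a common zero $w_j=w_j'\otimes x_j$ of the $F_a$. These choices form an irreducible variety over $V$ with rational general fibre. Where the $w_j$ are independent, they span the zero space of the $F_a$ and determine a decomposition of $T$.

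A general point of $X^h$ arises in this way. Indeed, since $h-1\ge M-n$, the $w_i$ with $i\ne j$ span $\mathbf C^M/(w_j'\otimes\mathbf C^n)$, which gives the required independence of the $F_a$. ∎

**Theorem 5.2.** *Let $T\in(\mathbf C^n)^{\otimes d}$ be general, with $d\ge3$, and let $h$ be at least the rank of $T$.*

*(i) If $(d-2)(n-1)\ge4$ and $h<n^{d-3}\big(\binom{n+1}2-2\big)$, then $D_h(T)$ is of general type.*

*(ii) For every $\delta>0$ there is an $n(\delta)$, independent of $d$, such that $D_h(T)$ is of general type if $n\ge n(\delta)$ and $h\le(1-\delta)n^{d-1}$.*

*Proof:* By Proposition 2.4, if $r_3\ge2$ is admissible for $(n,3)$, then $r=n^{d-3}(r_3-1)+1$ is admissible for $(n,d)$. In case (i) take $r_3$ from Proposition 3.2. In case (ii) take $r_3=(1-\delta/2)n^2$ from Proposition 3.4. In both cases $h\le r-2$ and $y\ge3$.

By Proposition 4.2, the forms $\Omega^k$ and $g_i\Omega^k$ are regular on $\mathcal D$ for large $k$. They restrict to pluricanonical forms on a general fibre. Their ratios $g_i$ separate decompositions, so the pluricanonical map of each component is birational. ∎

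Proposition 5.1 shows that the bound in (ii) is asymptotically sharp. We have not determined the Kodaira dimension in the range between the two results, which has length $o(n^{d-1})$ as $n\to\infty$.

**Corollary 5.3.** *The variety of minimal decompositions of a general tensor in $(\mathbf C^n)^{\otimes d}$ is finite or of general type, except possibly when $(n,d)$ is one of $(2,3)$, $(3,3)$, $(4,3)$, $(2,4)$, $(2,5)$, $(2,6)$.*

*Proof:* For all other pairs $(d-2)(n-1)\ge4$, so we check the bound on $h$ in Theorem 5.2(i). Taking slices shows that raising $d$ by one multiplies the generic rank by at most $n$.

For $n\ge4$ and $d=3$, the generic rank is $\lceil n^3/(3n-2)\rceil$ by [L], and this is less than $\binom{n+1}2-2$.

For $n=3$ and $d=4$ it is $9<12$. This follows from Terracini's lemma, since the tangent spaces at the nine basis tensors indexed by the ternary Hamming code span $V$.

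For $n=2$ and $d\ge5$ it is $\lceil2^d/(d+1)\rceil$ by [CGG]. This is less than $2^{d-3}$ for $d\ge8$, and for $d=7$ the variety is finite. ∎

We end with the conflict mentioned at the start. The third theorem in the introduction of [M], which extends [MM, Theorem 4.1], concerns a unirational variety of dimension $q$ in $\mathbf P^N$. It assumes that $\bar h=N/(k+1)$ is an integer for some $0<k<q$, with
$$(N+q+2)/(q+1)\le\bar h<N-q+1,$$
and asserts that the components of the variety of decompositions are rationally connected for $h\ge\bar h$. For $n=10$ and $d=3$ this would apply with $\bar h=37$, contrary to Theorem 5.2(i).

That statement fails in a simpler case. Embed $\mathbf P^4$ in $\mathbf P^9$ by ten general forms of degree $a\ge5$, and take $k=2$ and $h=\bar h=3$. The tautological bundle $\mathcal O(a)^{[3]}$ on the smooth variety $\operatorname{Hilb}^3\mathbf P^4$ is globally generated. Let $\zeta$ be the hyperplane class of its projectivisation. The variety of decompositions is birational to the intersection of nine general members of $|\zeta|$. This intersection is smooth, and by adjunction its canonical class is
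$$(a-5)H+B+6\zeta,$$
where $H$ is induced by the hyperplane class of $\mathbf P^4$ and $2B$ is the divisor of non-reduced schemes. Twice this class is effective on every component, so no component is rationally connected.
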